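\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\BO}{BiO}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
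\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Spaces of Orders of Computable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been asked whether every positive even integer is the number of bi-orders of some group, and whether the bi-orders on computable groups can represent every non-empty $\Pi^0_1$ class. We answer both questions positively. For each non-empty closed set $X \subseteq 2^\omega$ we build a countable group whose space of bi-orders, modulo reversal, is homeomorphic to $X$. If $X$ is a $\Pi^0_1$ class, then the group and the homeomorphism are computable. At the cost of one further sign, the group can be made finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

By an order on a group we will always mean a bi-order, that is, a linear order preserved by multiplication on either side. Identifying an order with its positive cone, the orders on a countable group $\cG$ form a closed subset $\BO(\cG)$ of $2^{\cG}$. Given $g \neq 1$, reversal exchanges the orders in which $g$ is positive with those in which it is negative. So for a non-trivial group, $\BO(\cG)$ has the form $X \times \{\pm\}$.

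Few spaces were known to arise in this way. Buttsworth \cite{Buttsworth} found groups with a countable infinity of orders, and Navas and Rivas \cite{NavasRivas} described the orders on Thompson's group $F$. Kazmi \cite{Kazmi} built countable spaces of orders of each finite Cantor--Bendixson rank $n \geq 2$. Among finite spaces, the multiples of four were realized by Kopytov \cite{Kopytov}, the number two by Dlab \cite{Dlab}, and some further values of the form $4n+2$ by Medvedev \cite{Medvedev}. The general case is on the problem list of Bludov, Glass, Kopytov, and Medvedev.

\begin{question}[{\cite[Problem 3.24]{BGKM}}]\label{q:number}
Is there, for each $k \geq 1$, a group with exactly $2k$ orders?
\end{question}

When $\cG$ is computable, $\BO(\cG)$ is a $\Pi^0_1$ class: the set of paths through a computable binary tree. For fields, Craven \cite{Craven} showed that every Boolean space is a space of orderings, and Metakides and Nerode \cite{MN} showed that the orderings of computable fields represent all non-empty $\Pi^0_1$ classes. The corresponding problem for groups goes back to Downey and Kurtz \cite{DK}; see also \cite{DR,Solomon}.

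\begin{question}\label{q:degrees}
Given a non-empty $\Pi^0_1$ class $X$, is there a computable group whose orders have exactly the Turing degrees of the members of $X$?
\end{question}

Solomon \cite{Solomon} proved that abelian and nilpotent groups do not suffice. Harrison-Trainor \cite{HT} built a computable left-orderable group with no computably left-ordered copy, and Darbinyan \cite{Darbinyan} built a finitely generated orderable group with solvable word problem and no computable order. Those constructions make every order complicated. To answer Question \ref{q:degrees} one must also prevent any unintended order from appearing. We do this, and answer both questions.

\begin{theorem}\label{thm:main}
Let $X \subseteq 2^\omega$ be non-empty and closed. There is a finitely generated group $\cG = \cE \rtimes \ZZ$ with homeomorphisms
\[ \BO(\cE) \cong X \times \{\pm\} \qquad \text{and} \qquad \BO(\cG) \cong X \times \{\pm\}^2. \]
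If $X$ is a $\Pi^0_1$ class, then $\cG$ has solvable word problem, $\cE$ is computable, and both homeomorphisms and their inverses are computable.
\end{theorem}

\begin{corollary}\label{cor:top}
\leavevmode
\begin{enumerate}
\item Up to homeomorphism, the spaces of orders of non-trivial countable orderable groups are exactly the spaces $X \times \{\pm\}$ with $X$ non-empty, compact, metrizable, and totally disconnected. In particular, every positive even integer is the number of orders of a group.
\item A positive integer is the number of orders of a finitely generated non-cyclic group if and only if it is divisible by four.
\item Every countable successor ordinal is the Cantor--Bendixson rank of $\BO(\cG)$ for a finitely generated $\cG$ with countably many orders.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:deg}
For each non-empty $\Pi^0_1$ class $X$ there is a finitely generated group with solvable word problem whose orders, in every computable presentation, have exactly the Turing degrees of the members of $X$.
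\end{corollary}

Part (2) of Corollary \ref{cor:top} shows that the second sign in Theorem \ref{thm:main} cannot be removed. Known $\Pi^0_1$ classes now give new groups. For instance, by \cite{JS} there is a finitely generated group with solvable word problem and infinitely many orders, any two of which are Turing incomparable unless they differ only in the two signs. By \cite{CCSSW} there is one with only countably many orders, among which is an order of degree $\mathbf{0}'$. We do not know which spaces arise from finitely presented groups.

Our strategy resembles that of \cite{HT}. The coding there takes place in an abelian group, where a relation added when a computation halts forces two signs to agree or to disagree. That group then acts by conjugation on letters indexed by cosets, and this action makes the coding impossible to evade. The orbits which do the work in \cite{HT} are finite, and so rule out a bi-order. We will instead use a linearly ordered coset space, and we will not separate the letters from the group which acts on them. Each coset carries a copy of the coding group, and each copy acts by conjugation on all of the copies to its right. The conjugation relations force the sign of every element to be the sign of its leftmost letter.

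Ordering a group by leftmost breakpoints is an idea of Chehata \cite{Chehata} and Dlab \cite{Dlab}, and $\cE$ is modelled on groups of $C^1$ piecewise projective homeomorphisms \cite{Greenberg}. Our coding group is the additive group of a field built as in \cite{Craven,MN}. The order on the cosets is a variant of the orders on trees of Dicks and \v{S}uni\'c \cite{DS}.

\section{Notation}

Groups are mostly denoted by calligraphic letters, and they act on the left. In an ordered group, put $|g| = \max(g,g^{-1})$. For $f,g \neq 1$ write $f \ll g$ if $|f|^n < |g|$ for all $n$, and $f \sim g$ if neither $f \ll g$ nor $g \ll f$. We will use two standard facts.
\begin{enumerate}
\item[(A1)] The elements $f \ll g$, together with $1$, form a convex subgroup. If $f$ is in this subgroup, then $gf \sim g$, and $gf$ has the same sign as $g$.
\item[(A2)] If $fgf^{-1} \not\sim g$, then $g \ll f$.
\end{enumerate}
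For (A2), note that otherwise $f$ belongs to, and hence normalizes, the least convex subgroup containing $g$.

Orient the universal cover of $\PP(\RR)$ in the direction of the affine coordinate $y$, and let $L$ be the linearly ordered set of its points lying over $\PP(\QQ)$. Let $\cS$ be the group of all lifts of elements of $\PSL_2(\QQ)$. It acts transitively on $L$. The lifts of the identity form a central subgroup $\cZ = \langle z \rangle$, where $zp > p$ for all $p \in L$. Fix $o \in L$ over $\infty$. The points of $L$ strictly between $o$ and $zo$ may be identified with $\QQ$.

Let $\Lambda$ be the group of squares of non-zero rationals. For $a \in \QQ$ and $\lambda \in \Lambda$, let $u(a)$ and $t(\lambda)$ be the lifts fixing $o$ of $y \mapsto y + a$ and $y \mapsto \lambda y$. The stabilizer of $o$ in $\cS$ is
\[ \cA = \{ u(a)t(\lambda) : a \in \QQ,\ \lambda \in \Lambda \}. \]
We call the conjugates in $\cS$ of the elements $u(a)$, $a \neq 0$, \emph{parabolic}. An element of $\cS$ is specified by a matrix and the image of $o$, so $\cS$, $L$, and the action are computable.

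\section{The Construction}

Fix a tree $T \subseteq 2^{<\omega}$ whose set of paths is $X$. All assertions about computability are made under the assumption that $T$ is computable. The remaining assertions hold for any $T$.

Let $I_0$ consist of the empty string, and let $I_{s+1}$ consist of the strings $\tau 0$ and $\tau 1$ with $\tau \in T$ of length $s$. We define number fields $\QQ = K_0 \subset K_1 \subset \cdots$ so that the real embeddings of $K_s$ are indexed by $I_s$, as $\sigma_\tau$ for $\tau \in I_s$. Given $K_s$, choose a non-square $a_s \in K_s$ such that, for $\tau \in I_s$,
\[ \sigma_\tau(a_s) > 0 \Longleftrightarrow \tau \in T. \]
By weak approximation $K_s$ is dense in $\RR^{I_s}$, so some $a \neq 0$ has these signs. Some prime multiple of $a$ is a non-square, as $K_s$ has only finitely many quadratic subfields. Put $K_{s+1} = K_s(\alpha_s)$ where $\alpha_s^2 = a_s$. If $\tau \notin T$, then $\sigma_\tau$ has no real extension to $K_{s+1}$. If $\tau \in T$, it has two, which we name so that $\sigma_{\tau 0}(\alpha_s) > 0 > \sigma_{\tau 1}(\alpha_s)$.

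Let $K = \bigcup_s K_s$, and let $K^{\times 2}$ be its group of non-zero squares. Each $x \in X$ gives a real embedding $\sigma_x = \bigcup_s \sigma_{x \restriction s}$ of $K$. Squares and signs are decidable in number fields, so $K$ is computable, and the sign of $\sigma_x(a)$ can be computed from $a$ and $x$. The products of distinct $\alpha_s$'s form a computable $\QQ$-basis of $K$ containing $1$.

When $\tau$ leaves the tree, the new relation makes $a_s$ a square, and this will force $a_s$ to have the same sign as $1$. The following lemma, a special case of known results on semiorderings \cite{Prestel}, says that only the intended orders survive.

\begin{lemma}\label{lem:field}
Let $P$ be the positive cone of an order on $(K,+)$. If $1 \in P$ and $K^{\times 2} P \subseteq P$, then $P = \{a : \sigma_x(a) > 0\}$ for some $x \in X$.
\end{lemma}
\begin{proof}
Fix $s$, and suppose that for each $\tau \in I_s$ there is $b_\tau \in P \cap K_s$ with $\sigma_\tau(b_\tau) < 0$. Choose non-zero $c_\tau \in K_s$ close to $1$ under $\sigma_\tau$ and close to $0$ under the other real embeddings. Then $b = \sum_\tau c_\tau^2 b_\tau$ is in $P$ and is negative under every real embedding of $K_s$. A totally positive element of a number field is a sum of squares, so $-b \in P$, a contradiction.

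Thus $P \cap K_s$ is contained in, and hence equal to, the positive cone given by some $\sigma_\tau$. Distinct real embeddings give distinct cones, so $\tau$ is unique. As $s$ varies, these strings are therefore the initial segments of a path $x \in X$.
\end{proof}

Next we need the cosets which will index the letters. They are supplied by the following lemma, whose proof occupies Section \ref{sec:Q}.

\begin{lemma}\label{lem:Q}
There are a finitely generated group $\cQ \supseteq \cS$ and a transitive order-preserving action of $\cQ$ on a linear order $\Omega \supseteq L$, extending the action of $\cS$ on $L$. There is also an embedding $u \colon (K,+) \to \cQ$ extending $u \colon \QQ \to \cS$, with image $\cU$. They have the following properties.
\begin{enumerate}
\item $z$ is central in $\cQ$, and for $p,q \in \Omega$ we have $z^{-n}p < q$ for all large $n$.
\item The stabilizer $\cB$ of $o$ contains $\cU$, and there is a surjective homomorphism $\mu \colon \cB \to K^{\times 2}$ with $b u(a) b^{-1} = u(\mu(b)a)$.
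\item $\cQ$ is generated by the conjugates of $\cU$.
\item If $p < q$ in $\Omega$, there are $g \in \cQ$ and $r \in L$ with $p = go < gr < q$.
\item $\cQ$, $\Omega$, the order, the action, and $u$ are computable.
\end{enumerate}
\end{lemma}

For $p = go$ put $\cU_p = g \cU g^{-1}$. By (2), this depends only on $p$, and it fixes $p$. Note that $\cU_{zp} = \cU_p$, and that for $p \in L$ the group $\cU_p$ contains every parabolic element fixing $p$.

\begin{definition}
For $p \in \Omega$ and $v \in \cU_p$, the \emph{letter} $\ell(p,v)$ with \emph{position} $p$ is the permutation of $\Omega \times \cQ$ given by
\[ \ell(p,v)(q,g) = \begin{cases} (vq,vg) & \text{if } q \geq p, \\ (q,g) & \text{if } q < p. \end{cases} \]
Let $\cE$ be the group generated by the letters. Let $\cQ$ act diagonally on $\Omega \times \cQ$, and let $\cG$ be the group generated by $\cE$ and $z$.
\end{definition}

For each $p$, the map $v \mapsto \ell(p,v)$ is an embedding of $\cU_p$. From the definition,
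\begin{align}
g\, \ell(q,w)\, g^{-1} &= \ell(gq, gwg^{-1}) && \text{for } g \in \cQ, \label{eq:Q} \\
\ell(p,v)\, \ell(q,w)\, \ell(p,v)^{-1} &= \ell(vq, vwv^{-1}) && \text{for } p \leq q. \label{eq:letters}
\end{align}
So $\cQ$ normalizes $\cE$. Each element of $\cE$ has a fixed point, whereas non-trivial powers of $z$ have none. Hence $\cG = \cE \rtimes \cZ$.

\begin{lemma}\label{lem:normal}
Each $e \in \cE$ can be written uniquely as $\ell(p_1,v_1) \cdots \ell(p_n,v_n)$ with $n \geq 0$, $p_1 < \cdots < p_n$, and all $v_i \neq 1$. This expression can be computed from any word in the letters representing $e$.
\end{lemma}
\begin{proof}
Given a word, let $p$ be the least position in it. For $q > p$, \eqref{eq:letters} gives
\[ \ell(q,w)\,\ell(p,v) = \ell(p,v)\,\ell(v^{-1}q,v^{-1}wv), \]
and $v^{-1}q > p$. So we can move all letters with position $p$ to the front and combine them, discarding the result if it is trivial. They are followed by a shorter word with all positions greater than $p$, to which we apply the same procedure.

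If $e$ has the stated form with $n \geq 1$, then
\begin{equation}\label{eq:lead}
e(q,g) = (q,g) \text{ for } q < p_1, \qquad e(p_1,g) = (p_1,v_1 g).
\end{equation}
So $e \neq 1$, and $e$ determines $p_1$ and $v_1$. Uniqueness follows by induction.
\end{proof}

We call $\ell(p_1,v_1)$ the \emph{leading letter} of $e$.

\begin{lemma}\label{lem:inner}
For $g \in \cQ$ and $f \in \cE$ there is $e \in \cE$ with $gfg^{-1} = efe^{-1}$. Hence every order on $\cE$ is invariant under conjugation by $\cQ$.
\end{lemma}
\begin{proof}
Choose $p$ so that $f$ is supported in $D = \{q : q \geq p\} \times \cQ$. By Lemma \ref{lem:Q}(3), write $g = v_1 \cdots v_m$ with $v_i \in \cU_{p_i}$. Take $n$ so large that $z^{-n}p_i < v_{i+1} \cdots v_m p$ for every $i$. Then
\[ e = \ell(z^{-n}p_1,v_1) \cdots \ell(z^{-n}p_m,v_m) \]
agrees with $g$ on $D$, so $gfg^{-1} = efe^{-1}$.
\end{proof}

\begin{lemma}\label{lem:fg}
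$\cG$ is finitely generated and has solvable word problem, and $\cE$ is a computable subgroup.
\end{lemma}
\begin{proof}
As $\cQ$ is finitely generated, it is generated by finitely many elements $v_i \in \cU_{p_i}$. Let $\cG_0$ be generated by $z$, $\ell(o,u(1))$, and the $\ell(p_i,v_i)$. It contains each $\ell(z^{-n}p_i,v_i)$, so in the proof of Lemma \ref{lem:inner} we may take $e \in \cG_0$. Thus $\cQ$ normalizes $\cG_0 \cap \cE$. Conjugating by $\cB$, we find that $\cG_0$ contains $\ell(o,u(c^2))$ for all $c \in K$. Every element of $K$ is a difference of two squares, so $\cG_0$ contains all letters with position $o$. By transitivity it contains all letters, and $\cG_0 = \cG$.

Using \eqref{eq:Q}, a word in the generators can be rewritten as $ez^k$ with $e$ a word in the letters. It is in $\cE$ exactly when $k = 0$, and then Lemma \ref{lem:normal} decides whether it is trivial.
\end{proof}

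\begin{definition}
Let $x \in X$. A letter $\ell(go, gu(a)g^{-1})$ is \emph{$x$-positive} if $\sigma_x(a) > 0$. By Lemma \ref{lem:Q}(2), this depends only on the letter. Let $P_x$ be the set of non-trivial elements of $\cE$ whose leading letter is $x$-positive.
\end{definition}

\begin{lemma}\label{lem:orders}
$P_x$ is the positive cone of an order on $\cE$.
\end{lemma}
\begin{proof}
Let $e$ and $e'$ have leading letters $\ell(p,v)$ and $\ell(p',v')$. We read off the following from \eqref{eq:lead}. The leading letter of $e^{-1}$ is $\ell(p,v^{-1})$. If $p < p'$, then both $ee'$ and $e'e$ have leading letter $\ell(p,v)$. If $p = p'$ and $vv' \neq 1$, then $ee'$ has leading letter $\ell(p,vv')$. So $P_x$ is a semigroup, and $\cE$ is the disjoint union of $P_x$, $P_x^{-1}$, and $\{1\}$.

By \eqref{eq:Q}, $P_x$ is invariant under conjugation by $\cQ$. Now conjugate $e$ by a letter $\ell(q,w)$. If $q \leq p$, then by \eqref{eq:letters} this has the same effect as conjugating by $w \in \cQ$. If $q > p$, the leading letter does not change. So $P_x$ is invariant under conjugation by $\cE$.
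\end{proof}

Let $\leq$ be any order on $\cE$. By Lemmas \ref{lem:inner} and \ref{lem:Q}(2), the order which it induces on $K$ through $a \mapsto \ell(o,u(a))$ is invariant under $K^{\times 2}$. So Lemma \ref{lem:field} applies to $\leq$ or to its reverse. Conjugating by $\cQ$, we obtain the following.
\begin{enumerate}
\item[$(*)$] After reversing $\leq$ if necessary, there is $x \in X$ such that the positive letters are exactly the $x$-positive letters. In particular, any two non-trivial letters with the same position are $\sim$-equivalent.
\end{enumerate}
It remains to compare letters with different positions. We postpone the proof of the next lemma to Section \ref{sec:dom}.

\begin{lemma}\label{lem:dom}
In every order on $\cE$, if $p < q$ and $v,w \neq 1$, then $\ell(q,w) \ll \ell(p,v)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dom} and (A1), in any order on $\cE$ a non-trivial element has the sign of its leading letter, and is $\sim$-equivalent to it. By $(*)$ and Lemma \ref{lem:orders}, the orders on $\cE$ are therefore exactly the cones $P_x^{\pm 1}$ for $x \in X$.

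To decide whether $e \in P_x$, compute the leading letter of $e$, search for a way to write it as $\ell(go,gu(a)g^{-1})$, and find the sign of $\sigma_x(a)$. This uses finitely many bits of $x$. Conversely, the exponent $\pm 1$ is the sign of $\ell(o,u(1))$. Moreover $x(s) = 0$ if $\ell(o,u(\alpha_s))$ and $\ell(o,u(1))$ have the same sign, and $x(s) = 1$ if they have different signs. So $(x,\pm) \mapsto P_x^{\pm 1}$ is a homeomorphism, computable in both directions.

Now take an order on $\cG$, and let $1 \neq e \in \cE$. If the leading letter of $e$ has position $p$, then that of $zez^{-1}$ has position $zp > p$. So $zez^{-1} \ll e$, and $e \ll z$ by (A2). Hence for $k \neq 0$ the sign of $z^k e$ is that of $z^k$, and the order is determined by its restriction to $\cE$ and the sign of $z$. Every such combination occurs, since each $P_x$ is invariant under $z$. This gives the second homeomorphism, which is also computable in both directions. Lemma \ref{lem:fg} completes the proof.
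\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:top} and \ref{cor:deg}]
Every compact, metrizable, totally disconnected space embeds in $2^\omega$, which gives (1). For (3), take $X$ homeomorphic to the ordinal $\omega^\beta + 1$, which has rank $\beta + 1$.

For (2), a set $X$ with $k$ points gives a group $\cG$ with $4k$ orders. The converse is a standard argument. Suppose that $\cG$ is finitely generated, non-cyclic, and orderable in finitely many ways. In any order, $\cG$ has a largest proper convex subgroup $\cN$. It is normal, and $\cG/\cN$ is free abelian by H\"older's theorem. The abelianization of $\cG$ has rank one, since otherwise we could lift the infinitely many orders on $\ZZ^2$ lexicographically. So $\cG/\cN \cong \ZZ$, and $\cN$ is non-trivial and independent of the order. Reversing the order on $\cN$ and on $\cG/\cN$ gives a free action of a group of order four on $\BO(\cG)$.

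For Corollary \ref{cor:deg}, the homeomorphism preserves Turing degree, and any two computable presentations of a finitely generated group are computably isomorphic.
\end{proof}

\section{Archimedean Classes and the Proof of Lemma \ref{lem:dom}}\label{sec:dom}

We will first prove Lemma \ref{lem:dom} for positions in $L$, where the dilations $t(\lambda)$ are available. To pass to arbitrary positions we need the following fact about $\cS$.

\begin{lemma}\label{lem:three}
Given $p < r$ in $L$, there are points $p < c_1 < c_2 < c_3 < r$ of $L$ and parabolic elements $v_i$ fixing $c_i$ with $v_1v_2v_3 = z$.
\end{lemma}
\begin{proof}
First let $c_1 = o$, and let $c_2$ and $c_3$ be the points $0$ and $1$ between $o$ and $zo$. The maps $y \mapsto y+2$ and $y \mapsto y/(1-2y)$ are parabolic, with fixed points $\infty$ and $0$. Their composite $y \mapsto (2-3y)/(1-2y)$ is parabolic with fixed point $1$. Let $v_1$ and $v_2$ be the parabolic lifts of the first two maps, and $v_3$ that of the inverse of the composite. Then $v_1v_2v_3 \in \cZ$.

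Now $v_3$ fixes $c_3$. Next, $v_2$ preserves the interval $(c_2,zc_2)$, so it sends $c_3$ to the point over $-1$ in that interval, which lies between $zo$ and $z^2o$. Finally, $v_1$ sends this point to $zc_3$. So $v_1v_2v_3 = z$.

The group $\cS$ is transitive on pairs $c < c' < zc$ in $L$. So we can conjugate $c_1$ and $c_3$, and with them $c_2$, into the interval $(p,r)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Fix an order on $\cE$. Write $p \succ q$ if the non-trivial letters with position $q$ are $\ll$ those with position $p$, and write $p \approx q$ if they are $\sim$-equivalent. By $(*)$ this defines a total preorder on $\Omega$, which is $\cQ$-invariant by Lemma \ref{lem:inner}. We must show that $p < q$ implies $p \succ q$. From \eqref{eq:letters} and (A2) we get
\begin{equation}\label{eq:move}
\text{if } p < q,\ v \in \cU_p, \text{ and } vq \not\approx q, \text{ then } p \succ q.
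\end{equation}

\begin{claim}\label{cl:L}
If $p < q$ are in $L$, then $p \succ q$.
\end{claim}
\begin{proof}
We first check that points $c,c' \in L$ lying over distinct points of $\PP(\QQ)$ satisfy $c \not\approx c'$. Applying an element of $\cS$, we may assume that $c = o$ and that $c'$ lies over $0$. Then $t(4)$ fixes both points. Let $\theta$ be conjugation by $t(4)$, and let $f = \ell(c,v)$ and $f' = \ell(c',v')$ be positive letters with $v$ and $v'$ parabolic. Then $\theta(f) = f^4$ and $\theta(f')^4 = f'$, so $\theta(f') < f'$. If $f \sim f'$, choose $n$ with $f \leq (f')^n$ and $f' \leq f^n$. For all $k$ we would have
\[ f^{4^k} = \theta^k(f) \leq \theta^k(f')^n \leq (f')^n \leq f^{n^2}, \]
which is false for large $k$.

Now suppose that $p < q$ lie over distinct points, and let $v$ be a parabolic element fixing $p$. Then $vq$ and $q$ lie over distinct points, so $vq \not\approx q$, and $p \succ q$ by \eqref{eq:move}. If $p$ and $q$ lie over the same point, pass through an intermediate point of $L$ which does not.
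\end{proof}

In particular $o \succ zo$. Since $z$ is central and $\cQ$ is transitive, $q \succ zq$ for all $q \in \Omega$.

Let $p < q$ in $\Omega$, and suppose that $p \succ q$ fails. By Lemma \ref{lem:Q}(4), after applying an element of $\cQ$ we may assume that $p = o$ and that $p < r < q$ for some $r \in L$. Take $c_i$ and $v_i$ from Lemma \ref{lem:three}. By Claim \ref{cl:L}, $p \succ c_i$, and hence $q \succ c_i$, for each $i$.

As $c_3 < q$, \eqref{eq:move} gives $v_3q \approx q$. Since $v_3$ fixes $c_3$, we have $v_3 q > c_3 > c_2$, so \eqref{eq:move} applies again and gives $v_2v_3q \approx q$. In the same way $v_2v_3q > c_2 > c_1$, and so $v_1v_2v_3q \approx q$. Thus $zq \approx q$, a contradiction.
\end{proof}

\section{A Tree of Lines and the Proof of Lemma \ref{lem:Q}}\label{sec:Q}

A natural candidate for $\cQ$ is the analogue of $\cS$ over $K$, with the projective line over $K$ ordered by some $\sigma_x$. But that group is not finitely generated, and the order would compute $x$. We will instead build a second group $\cP$ acting on $L$, which supplies multiplication by all squares of $K$, and amalgamate it with $\cS$.

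Let $\cM$ be a new copy of the group of lifts of elements of $\PSL_2(\ZZ)$. We keep the name $z$ for its central generator, and write $h$ for its copy of $u(1)$. Then $\cM$ acts transitively on $L$, and the stabilizer of $o$ is $\langle h \rangle$. Let $\cW$ be the $\cM$-module of formal integer combinations of points $[y]$ of $\PP(\QQ)$ whose coefficients sum to zero. It has the basis $w_y = [y] - [\infty]$ for $y \in \QQ$, and $h$ sends $w_y$ to $w_{y+1}$. Put
\[ \cR = \cW \rtimes \cM \qquad \text{and} \qquad \cH = \cW \rtimes \langle h \rangle. \]

Fix a computable surjection $\QQ/\ZZ \to K^{\times 2}$. Define a surjective homomorphism $\mu \colon \cH \to K^{\times 2}$ by sending $h$ to $4$, and $w_y$ to the image of $y + \ZZ$. Let $\cH$ act on $(K,+)$ through multiplication by $\mu$, let $z$ act trivially, and let $\cV$ be the $\cR$-module induced from $\cH \times \cZ$. Choose computably $\gamma_y \in \cM$ with $\gamma_y \infty = y$ and $\gamma_{y+1} = h\gamma_y$, for $y \in \QQ$. Then
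\[ \cV = K \oplus \bigoplus_{y \in \QQ} \gamma_y K. \]

Write $\Lambda = \langle 4 \rangle \times \Lambda'$, where $\Lambda'$ is generated by the squares of the odd primes. Let $\Lambda'$ act on $\cV$ by scalars, and put
\[ \cP = \cV \rtimes (\cR \times \Lambda') \qquad \text{and} \qquad \cB = \cV \rtimes (\cH \times \Lambda'). \]
The element $z$ is central in $\cP$. The group $\cP$ acts on $L$ through its quotient $\cM$, and $\cB$ is the stabilizer of $o$. Let $\cU$ be the first summand $K$ of $\cV$, and write $u(a)$ for its elements. Extend $\mu$ to $\cB$ by making it trivial on $\cV$ and the inclusion on $\Lambda'$. Then $bu(a)b^{-1} = u(\mu(b)a)$ for all $b \in \cB$.

We embed the subgroup $\cA\cZ = \cA \times \cZ$ of $\cS$ into $\cP$ by
\[ u(a) \mapsto u(a), \qquad t(4) \mapsto h, \qquad t(\lambda) \mapsto \lambda \ \ (\lambda \in \Lambda'), \qquad z \mapsto z. \]
This is a homomorphism because $\mu(h) = 4$, and it takes $\cA$ into $\cB$. (Note that $h$ is identified with a dilation in $\cS$, rather than with a translation.) Define
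\[ \cQ = \cS *_{\cA\cZ} \cP \qquad \text{and} \qquad \Omega = \cQ/\cB. \]
Since $\cS \cap \cB = \cA$, we may identify $L$ with the $\cS$-orbit of $o = \cB$. The element $z$ is central in $\cQ$ and acts freely on $\Omega$. Part (2) of Lemma \ref{lem:Q} holds by construction.

\begin{lemma}\label{lem:gen}
$\cQ$ is finitely generated, and is generated by the conjugates of $\cU$.
\end{lemma}
\begin{proof}
By the Euclidean algorithm, any two points of $\PP(\QQ)$ are joined by a chain of $\PSL_2(\ZZ)$-translates of the pair $(\infty,0)$. So $w_0$ generates $\cW$ as an $\cM$-module, and $\cR$ is finitely generated.

Consider the subgroup generated by $\cR$, $u(1)$, and a lift in $\cS$ of $y \mapsto -1/y$. It contains $u(c^2)$ for all $c \in K$, hence $\cU$, and hence $\cV$. As it contains $z$ and $u(\QQ)$, it contains $\cS$, and in particular $\Lambda'$. So it is all of $\cQ$.

Let $\cN$ be the normal closure of $\cU$. Then $\cN$ contains $\cV$ and all parabolic elements of $\cS$. The latter generate $\cS$ modulo $\cZ$, and by Lemma \ref{lem:three} they generate $\cS$. So $\cN$ contains $z$, $\Lambda'$, and $h$. Since $\PSL_2(\ZZ)$ is normally generated by $y \mapsto y+1$, it contains $\cM$. Finally, it contains the commutator $w_1 - w_0 = [1] - [0]$ of $h$ and $w_0$. This is the image of $w_0$ under $y \mapsto 1/(1-y)$, so $\cN$ contains $\cW$. Thus $\cN = \cQ$.
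\end{proof}

The next lemma is what allows us to order $\Omega$ without knowing a member of $X$. The point is that $\cA$ multiplies elements of $K$ only by rationals.

\begin{lemma}\label{lem:BA}
There is a computable $\cB$-invariant linear order on $\cB/\cA$.
\end{lemma}
\begin{proof}
Using the computable basis of $K$, order the additive groups $K$ and $K/\QQ$ lexicographically. Order $\cW$ by the sign of the non-zero coefficient of $w_y$ with $y$ largest. Order
\[ \cV/u(\QQ) = K/\QQ \oplus \bigoplus_{y \in \QQ} \gamma_y K \]
by the sign of the non-zero coordinate with $y$ largest, using the coordinate in $K/\QQ$ when all others vanish. The element $h$ shifts the indices $y$ and multiplies $K/\QQ$ by $4$, while $\Lambda'$ acts trivially on $\cW$ and by positive rational scalars on $\cV$. So both orders are invariant under $\langle h \rangle \times \Lambda'$.

The cosets $wv\cA$ correspond bijectively to the pairs $(w,v) \in \cW \times \cV/u(\QQ)$. Order these pairs lexicographically, comparing first coordinates first. An element of $\cW$ translates the first coordinate. An element $v'$ of $\cV$ fixes the first coordinate $w$, and translates the second by $w^{-1}v'w$. An element of $\langle h \rangle \times \Lambda'$ acts on both coordinates by conjugation. All of these preserve the order, and they generate $\cB$.
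\end{proof}

Consider the Bass--Serre tree \cite{Serre} of the decomposition
\[ \cQ = \cS *_{\cA\cZ} \cB\cZ *_{\cB\cZ} \cP. \]
Its vertices $g\cB\cZ$ are the $\cZ$-orbits in $\Omega$. We call its other vertices \emph{lines}. The \emph{$\cS$-line} $g\cS$ is regarded as the subset $g\cS o$ of $\Omega$, and the \emph{$\cP$-line} $g\cP$ as the subset $g\cP o$. An orbit is adjacent to a line exactly when it is contained in it. Each line is a copy of $L$ and inherits its order, and $\cQ$ respects these orders.

The lines through $o$ are the $\cS$-lines $b\cS$, indexed by $\cB/\cA$, and the single $\cP$-line $\cP$. Order them using Lemma \ref{lem:BA}, with the $\cP$-line last. Translating by $\cQ$, we get an invariant choice of linear order on the lines through each point $p$, which is the same for $p$ and $zp$. For distinct lines $C$ and $C'$ through $p$, put $\epsilon_p(C,C') = 1$ if $C$ precedes $C'$, and $\epsilon_p(C,C') = -1$ otherwise.

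For points $p$ and $q$ on a line $C$, put
\[ d_C(p,q) = \begin{cases} 2k & \text{if } q = z^kp, \\ 2k+1 & \text{if } z^kp < q < z^{k+1}p \text{ in } C. \end{cases} \]
This function is antisymmetric, and $d_C(p,zq) = d_C(p,q) + 2$. We extend it to $\Omega$ by a sum along geodesics, following \cite{DS}. Put $d(p,z^kp) = 2k$. If $p$ and $q$ are in different orbits, let $\cZ p_0, C_1, \cZ p_1, \ldots, C_n, \cZ p_n$ be the geodesic between them, with $p_0 = p$ and $p_n = q$, and put
\[ d(p,q) = \sum_{i=1}^{n} d_{C_i}(p_{i-1},p_i) + \sum_{i=1}^{n-1} \epsilon_{p_i}(C_i,C_{i+1}). \]
This does not depend on the representatives $p_1,\ldots,p_{n-1}$. It is odd, being a sum of $2n-1$ odd numbers. The function $d$ is antisymmetric and $\cQ$-invariant, it vanishes only on the diagonal, and $d(p,zq) = d(p,q)+2$.

\begin{lemma}\label{lem:order}
The relation $p < q \Longleftrightarrow d(p,q) > 0$ is a $\cQ$-invariant linear order on $\Omega$ which extends the order on each line.
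\end{lemma}
\begin{proof}
Only transitivity needs proof. It suffices to show that
\[ \delta = d(p,q) + d(q,r) + d(r,p) \]
always satisfies $|\delta| \leq 1$, since then $d(p,r) \geq d(p,q) + d(q,r) - 1$.

If two of the points are in the same orbit, then $\delta = 0$. Otherwise, let $m$ be the median of the three orbits in the tree. Each term contributed by a vertex other than $m$ occurs once in each direction, and so cancels. There are three possibilities for what is left.

If $m$ is a line $C$, then $\delta = d_C(p',q') + d_C(q',r') + d_C(r',p')$ for points of $C$ in three different orbits. This sum depends only on the orbits, so we may assume that $q'$ and $r'$ lie between $p'$ and $zp'$. It is then $1 \pm 1 - 1$.

If $m$ is the orbit of a point $c$, and is different from the three given orbits, then $\delta = \epsilon_c(C_1,C_2) + \epsilon_c(C_2,C_3) + \epsilon_c(C_3,C_1)$ for three distinct lines through $c$. This is $\pm 1$, as these lines are linearly ordered.

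If $m$ is one of the three given orbits, then only one term $\epsilon_c(C,C')$ is left. So $|\delta| \leq 1$ in every case.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Order $\Omega$ as in Lemma \ref{lem:order}. Part (1) follows from $d(z^{-n}p,q) = d(p,q) + 2n$. We have already checked (2), and Lemma \ref{lem:gen} gives (3) and finite generation.

For (4), it is enough to find an $\cS$-line through $p$ with a point strictly between $p$ and $q$, because $\cS$ is transitive on $L$. If $q \geq zp$, any $\cS$-line through $p$ will do. So suppose that $p < q < zp$, and let $\cZ p, C_1, \cZ p_1, \ldots$ be the geodesic to $\cZ q$, where we take $p < p_1 < zp$. If $C_1$ is an $\cS$-line, choose $r \in C_1$ with $p < r < p_1$. Then $d_{C_1}(r,p_1) = 1 = d_{C_1}(p,p_1)$, so $d(r,q) = d(p,q) > 0$. If $C_1$ is the $\cP$-line through $p$, let $C$ be any $\cS$-line through $p$, and choose $r \in C$ with $p < r < zp$. Then
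\[ d(r,q) = d_C(r,p) + \epsilon_p(C,C_1) + d(p,q) = -1 + 1 + d(p,q) > 0. \]
In both cases $p < r < q$.

For (5), the groups $\cS$ and $\cP$ are computable, membership in $\cA\cZ$ is decidable in each of them, and the identification of the two copies of $\cA\cZ$ is computable. So reduced forms in the amalgam can be computed. By the normal form theorem, we can solve the word problem in $\cQ$ and decide membership in $\cS$, $\cP$, $\cB$, and $\cB\cZ$. Hence $\Omega$, the action, and $u$ are computable, and the tree is a computable graph, in which geodesics can be found by search. The functions $d_C$ are computable, and so are the functions $\epsilon_p$ by Lemma \ref{lem:BA}. Therefore $d$ and the order on $\Omega$ are computable.
\end{proof}

\end{document}
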